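\documentclass[11pt,reqno]{amsart}

\usepackage[text={165mm,245mm},centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\k}{\Bbbk}
\newcommand{\ot}{\otimes}
\newcommand{\m}{\mathfrak m}
\newcommand{\sh}[1]{\langle #1\rangle}
\DeclareMathOperator{\DPic}{DPic}
\DeclareMathOperator{\StPic}{StPic}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\diag}{diag}

\allowdisplaybreaks

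\title[Derived Picard groups]
{Nielsen transformations and the finite generation problem for derived Picard groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Let $\k$ be a field which is not algebraic over a finite field.
We construct a finite dimensional $\k$-algebra of finite global dimension
whose derived Picard group is not finitely generated over its Picard group.
For algebraically closed $\k$, the group of connected components of the
derived Picard group is therefore not finitely generated.
We also obtain a symmetric algebra for which finite generation fails
for both the derived and the stable Picard group.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The derived Picard group $\DPic(A)$ of an algebra $A$ was introduced by
Rouquier and Zimmermann (\cite{RZ}) and by Yekutieli (\cite{Ye1}).
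It is the group of standard self-equivalences of the derived category of $A$,
and it contains the group $\Pic(A)$ of Morita self-equivalences.
For a finite dimensional algebra over an algebraically closed field,
its continuous part is well understood: $\DPic(A)$ is a locally algebraic
group, and its identity component is the identity component $\Pic^0(A)$ of
$\Pic(A)$ (\cite{Ye2}; see also \cite{HS,Rouquier}).
Much less is known about the discrete part.

This paper deals with the following finiteness question:
\begin{equation}\label{Question}
\text{\it Is the group of components }\ \DPic(A)/\Pic^0(A)\ \text{\it finitely generated?}
\end{equation}
Over an arbitrary field, one asks whether $\DPic(A)$ is generated by
$\Pic(A)$ and finitely many further elements.
We do not know a place where (\ref{Question}) is stated as a conjecture,
but as far as we know it has remained unanswered. We first recall what is known.

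The answer is positive for the classical families whose derived Picard groups
have been computed. These include local algebras (\cite{RZ,Ye1}),
hereditary algebras (\cite{MY}), canonical algebras (\cite{LM}),
derived discrete algebras of finite global dimension (\cite{BPP}) and
self-injective Nakayama algebras (\cite{VZ}).
For gentle algebras, Opper (\cite{Opper}) relates self-equivalences to
mapping class groups of surfaces.

The geometric counterpart of (\ref{Question}) asks whether the automorphism group
of a projective variety has a finitely generated group of components.
It goes back to Mazur (\cite{Mazur}), and was answered negatively by
Lesieutre (\cite{Lesieutre}) and, for surfaces, by Dinh and Oguiso (\cite{DO}).
These results do not settle (\ref{Question}). Even for a variety with a tilting
bundle, the automorphisms form only a subgroup of the derived Picard group,
and finite generation does not pass to subgroups.
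One needs an invariant which is defined on \emph{all} self-equivalences.
Our main result provides one:

\begin{maintheorem}\label{MainThm}
Let $\k$ be a field which is not algebraic over a finite field.
There exist a finite dimensional $\k$-algebra $A$ of finite global dimension
and a group homomorphism
$$
\Theta:\DPic(A)\longrightarrow(\k,+)
$$
such that $\Theta(\Pic(A))$ is finite and $\Theta(\DPic(A))$ is not finitely generated.
Hence $\DPic(A)$ is not generated by $\Pic(A)$ and finitely many conjugacy classes.
In particular, if $\k$ is algebraically closed, then $\DPic(A)/\Pic^0(A)$
is not finitely generated.
\end{maintheorem}

The algebra $A$ is explicit. In characteristic zero it is defined over $\mathbb Q$,
has $36$ simple modules, and the image of $\Theta$ contains $\mathbb Z[1/2]$.
The proof rests on the following steps:
\begin{enumerate}
\item[$-$]
The group $\DPic(A)$ acts on the center $Z(A)=\mathrm{HH}^0(A)$.
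We choose a commutative local algebra $R$ with an additive character
$\theta:\Aut(R)\to\k$, and arrange that $Z(A)=R$.
This defines $\Theta$ without any knowledge of $\DPic(A)$.

\item[$-$]
To an algebra $F$ with two automorphisms $g,h$ we attach a triangular
matrix algebra $A(g,h)$. The Nielsen transformations
$$
(g,h)\longmapsto(gh^{-1},h),\qquad (g,h)\longmapsto(g,g^{-1}h)
$$
do not change its derived category.

\item[$-$]
We take for $g,h$ affine transformations depending on parameters $u,v\in R$.
Suitable products of Nielsen transformations then replace $(u,v)$ by $(u,v+cu)$,
where $c$ runs through a subgroup of $\k$ which is not finitely generated.
An automorphism of $R$ makes the same substitution, and comparing the two
gives a self-equivalence on which $\Theta$ takes the value $c$.

\item[$-$]
Up to finite ambiguity, an automorphism of $A$ can only multiply $u$ and $v$
by a common unit. Hence $\Theta(\Pic(A))$ is finite.
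\end{enumerate}

The idea of cutting a finitely generated group of affine transformations
of a line down to its translation subgroup is due to Lesieutre (\cite{Lesieutre}),
who achieves this by blowing up. Here the center plays that role.

The rest of the paper is arranged as follows.
\S\ref{Sect_DPic} recalls derived Picard groups and introduces $R$;
\S\ref{Sect_Smash} treats tilting complexes over smash products;
\S\ref{Sect_Nielsen} realizes the Nielsen transformations by derived equivalences;
\S\ref{Sect_Family} constructs a family of derived equivalent algebras;
\S\ref{Sect_Proof} proves Theorem \ref{MainThm};
and \S\ref{Sect_App} extends the result to symmetric algebras and their
stable Picard groups.

Throughout, $\k$ is a field which is not algebraic over a finite field.
Algebras are finite dimensional over $\k$, modules are finitely generated right
modules, automorphisms are $\k$-linear, and $\ot=\ot_\k$.
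Maps are composed from right to left.

\section{Derived Picard groups and the center}\label{Sect_DPic}

The material in \S\ref{Sub_Tilting} is standard; we refer to
\cite{Rickard1,Rickard3,RZ,Ye1} for proofs.

\subsection{Two-sided tilting complexes}\label{Sub_Tilting}

\begin{definition}[Derived Picard group]
Let $A,A'$ be algebras. A \emph{two-sided tilting complex} is a bounded complex
$X$ of $A'$-$A$-bimodules which is invertible under the derived tensor product.
For $A'=A$, the isomorphism classes of such complexes in the derived category of
bimodules form the group $\DPic(A)$. The invertible bimodules form the subgroup $\Pic(A)$.
\end{definition}

Left and right multiplication identify both $Z(A')$ and $Z(A)$ with the endomorphism
ring of $X$ in the derived category of bimodules. This gives an algebra isomorphism
$$
\zeta_X:Z(A)\longrightarrow Z(A'),
$$
and $\zeta_{Y\ot^{\mathbb L}_{A'}X}=\zeta_Y\circ\zeta_X$.
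In particular we have a group homomorphism
$\zeta:\DPic(A)\to\Aut(Z(A))$.
An isomorphism $\varphi:A\to A'$ makes $A'$ into an invertible $A'$-$A$-bimodule,
for which $\zeta$ is the restriction of $\varphi$.
If $A$ is basic, then every element of $\Pic(A)$ arises in this way from an
automorphism of $A$.

Recall that a \emph{tilting complex} over $A$ is a bounded complex $T$ of projective
modules which generates the homotopy category of such complexes as a thick
subcategory and satisfies $\Hom(T,T[i])=0$ for $i\neq0$.

\begin{theorem}[Rickard \cite{Rickard1,Rickard3}; see also Keller \cite{Keller}]\label{Thm_Rickard}
Let $T$ be a tilting complex over $A$, and let $A'=\End(T)$.
There is a two-sided tilting complex $X$ of $A'$-$A$-bimodules and an isomorphism
$X\simeq T$ in the derived category of $A$ which is compatible with the actions of $A'$.
In particular, $\zeta_X(z)$ is the endomorphism of $T$ given by multiplication by $z$.
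\end{theorem}

\begin{definition}
Let $R$ be a commutative algebra, and let $A,A'$ be algebras with given embeddings of $R$
into their centers. We write $A\sim_RA'$ if there is a two-sided tilting complex $X$
of $A'$-$A$-bimodules such that $\zeta_X$ is the identity on $R$.
\end{definition}

This is an equivalence relation. By Theorem \ref{Thm_Rickard},
we have $A\sim_RA'$ if and only if $A'$ is isomorphic, as an $R$-algebra, to the
endomorphism algebra of a tilting complex over $A$.

\subsection{A local algebra with few automorphisms}

Let $n=5$ if $\operatorname{char}\k\neq5$, and $n=6$ otherwise. Put
$$
\Phi=u^{n-1}v+w^n+u^2w^{n-2}+u^3w^{n-3}\in\k[u,v,w].
$$
For the rest of the paper, $R$ denotes the graded local algebra
\begin{equation}\label{Def_R}
R=\k[u,v,w]\big/\big((u^n,\Phi)+(u,v,w)^{n+1}\big),
\end{equation}
and $\m$ denotes its maximal ideal. For $c\in\k$, the substitution
$$
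\sigma_c:\quad u\mapsto u,\qquad v\mapsto v+cu,\qquad w\mapsto w
$$
sends $\Phi$ to $\Phi+cu^n$, and so defines an automorphism of $R$.

\begin{lemma}\label{Lem_theta}
Every $\sigma\in\Aut(R)$ acts on $\m/\m^2$ by
$$
u\mapsto\alpha u,\qquad v\mapsto\alpha(v+cu),\qquad w\mapsto\alpha w
$$
for some $\alpha\in\k^\times$ and $c\in\k$. The map $\theta:\Aut(R)\to(\k,+)$,
$\theta(\sigma)=c$, is a group homomorphism, and $\theta(\sigma_c)=c$.
\end{lemma}

\begin{proof}
The automorphism induced by $\sigma$ on the associated graded algebra of $R$, which is $R$ itself,
is an invertible linear substitution $\bar\sigma$ of $u,v,w$ preserving the space
$\k u^n+\k\Phi$. The $n$-th power of a linear form has degree $0$ or $n$ in $v$,
whereas $\Phi$ has degree $1$ in $v$. Thus $\bar\sigma(u)^n\in\k u^n$, and
$\bar\sigma(u)=\alpha u$ with $\alpha\neq0$. It follows that
\begin{equation}\label{Eq_Phi}
\bar\sigma(\Phi)=\lambda\Phi+\mu u^n\qquad\text{with }\lambda\neq0.
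\end{equation}
Modulo $u$ this reads $\bar\sigma(w)^n\equiv\lambda w^n$, so that
$\bar\sigma(w)=\beta w+\gamma u$ with $\beta^n=\lambda$.
Write $\bar\sigma(v)=\delta v+\epsilon u+\eta w$, and compare coefficients in (\ref{Eq_Phi}).

The monomial $uw^{n-1}$ gives $n\beta^{n-1}\gamma=0$, so $\gamma=0$.
The monomials $u^2w^{n-2}$ and $u^3w^{n-3}$ then give $\alpha^2=\beta^2$ and
$\alpha^3=\beta^3$, so $\beta=\alpha$. Finally $u^{n-1}w$ gives $\eta=0$, and
$u^{n-1}v$ gives $\delta=\alpha$. This proves the first assertion, and the second follows from it.
\end{proof}

\section{Tilting complexes over smash products}\label{Sect_Smash}

Let $G$ be a group and let $B=\bigoplus_{\gamma\in G}B_\gamma$ be a $G$-graded algebra.
To avoid confusion with cohomological degrees, we call the $G$-degree the \emph{weight}.
A graded $B$-module satisfies $M_\gamma B_\delta\subseteq M_{\gamma\delta}$.
A homomorphism $f:M\to N$ has weight $\delta$ if $f(M_\gamma)\subseteq N_{\delta\gamma}$
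for all $\gamma$. Every homomorphism is uniquely a sum of homogeneous ones,
and weights multiply under composition.

For $s\in G$, let $\sh sM$ be the module $M$ with the grading
$(\sh sM)_{s\gamma}=M_\gamma$. If $e,e'\in B_1$ are idempotents and $\beta\in eB_\gamma e'$, then
\begin{equation}\label{Eq_weight}
\text{left multiplication }\ \beta:\sh{s'}e'B\longrightarrow\sh seB\ \text{ has weight }\ s\gamma s'^{-1}.
\end{equation}
By a \emph{graded tilting complex} we mean a tilting complex $T$ whose terms are finite
sums of modules $\sh seB$ and whose differentials have weight $1$.
Its endomorphism algebra $\End(T)$ is then $G$-graded.

\begin{definition}[Smash product]
Let $G$ act by automorphisms on an algebra $F$. The algebra $F\#B$ is the space
$F\ot B$ with the product
$$
(x\ot\beta)(x'\ot\beta')=x\,\gamma(x')\ot\beta\beta'\qquad\text{for }\beta\in B_\gamma.
$$
\end{definition}

The next proposition is a variant of known results on derived equivalences of
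group graded algebras and orbit categories (see Marcus \cite{Marcus} and Asashiba \cite{Asashiba}).
We include a proof, since we need to keep track of central elements.

\begin{proposition}\label{Prop_smash}
Suppose that $R$ is embedded in $Z(F)$ and is fixed pointwise by $G$.
If $T$ is a graded tilting complex over $B$, then
$$
F\#B\ \sim_R\ F\#\End(T).
$$
\end{proposition}

\begin{proof}
For a graded $B$-module $M$, let $F\#M$ be the space $F\ot M$ with the action
$$
(x\ot\xi)(x'\ot\beta)=x\,\gamma(x')\ot\xi\beta\qquad\text{for }\xi\in M_\gamma .
$$
Multiplication $B\ot F\to F\#B$ is bijective. Hence the map
$M\ot_B(F\#B)\to F\#M$ sending $\xi\ot z$ to $(1\ot\xi)z$ is an isomorphism, and it is natural for
homomorphisms of weight $1$. It follows that $F\#T\simeq T\ot_B(F\#B)$ is a bounded complex
of projectives, and that the thick subcategory it generates contains $F\#B$.

For $f:M\to N$ of weight $\delta$ and $x\in F$, the formula
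$x'\ot\xi\mapsto x\,\delta(x')\ot f(\xi)$ defines a homomorphism $F\#M\to F\#N$.
We obtain a linear map
\begin{equation}\label{Eq_Hom}
F\ot\Hom_B(M,N)\longrightarrow\Hom_{F\#B}(F\#M,F\#N).
\end{equation}
It is bijective for $M=\sh seB$, because evaluation at $1\ot e$ identifies both sides
with $F\ot Ne$. The composite of the maps attached to $x\ot f$ and $x''\ot f''$ is the map attached to
$x\,\delta(x'')\ot ff''$. Since the differential of $T$ has weight $1$, the maps (\ref{Eq_Hom})
form an isomorphism of differential graded algebras
$$
F\#\Hom_B^\bullet(T,T)\simeq\Hom_{F\#B}^\bullet(F\#T,F\#T).
$$
Taking cohomology, we see that $F\#T$ is a tilting complex with endomorphism algebra $F\#\End(T)$.
An element $r\in R$ is central and $G$-invariant, so multiplication by $r$ on $F\#T$
corresponds to $r\ot\mathrm{id}_T$. Now apply Theorem \ref{Thm_Rickard}.
\end{proof}

\section{Mutations and Nielsen transformations}\label{Sect_Nielsen}

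Let $B$ be the nine dimensional algebra with orthogonal idempotents $e_1,e_2,e_3$
of sum $1$, with
$$
e_1Be_2=\k a\oplus\k b,\qquad e_2Be_3=\k a'\oplus\k b',\qquad e_1Be_3=\k aa'\oplus\k bb',
$$
and with the relations $ab'=ba'=0$.
This algebra is known from the work of Bondal and Kuznetsov (see \cite{Kuznetsov}).
For $g,h\in G$, we denote by $B(g,h)$ the algebra $B$ with the $G$-grading in which
the $e_i$ have weight $1$ and
$$
a,\ b,\ a',\ b'\quad\text{have weights}\quad 1,\ g,\ 1,\ h.
$$
Put $P_i=e_iB$, so that $\Hom(P_j,P_i)=e_iBe_j$.
The complexes in the next proof are mutations, in the sense of Bondal \cite{Bondal},
of the exceptional collection $(P_3,P_2,P_1)$.

\begin{proposition}\label{Prop_mutation}
There are graded tilting complexes over $B(g,h)$ whose graded endomorphism algebras are
$B(gh^{-1},h)$ and $B(g,g^{-1}h)$.
\end{proposition}

\begin{proof}
We write $\Hom^*$ for the sum of the morphism spaces of all cohomological degrees
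in the homotopy category.

(1) Consider the complex
$$
X=\Big(\sh hP_3\xrightarrow{\ \binom{a'}{b'}\ }\sh hP_2\oplus P_2\Big)
$$
in degrees $-1$ and $0$. Its differential has weight $1$ by (\ref{Eq_weight}).
The thick subcategory generated by $T=P_1\oplus X\oplus P_2$ contains $P_3$, and hence $B$.

Since $e_iBe_j=0$ for $i>j$, we have $\Hom^*(P_1,X)=\Hom^*(P_1,P_2)=0$.
For the same reason, $\Hom^*(P_2,X)$ lies in degree $0$ and has the basis
$$
\hat a'=\tbinom01,\qquad\hat b'=\tbinom10 .
$$
The map $\Hom(P_2^2,P_2)\to\Hom(P_3,P_2)$ is bijective, so $\Hom^*(X,P_2)=0$.
Consequently $\Hom^*(X,X)\simeq\Hom^*(X,P_3[1])=\k$.
The map $\Hom(P_2^2,P_1)\to\Hom(P_3,P_1)$ sends $(x,x')$ to $xa'+x'b'$ and is surjective.
Thus $\Hom^*(X,P_1)$ is its kernel, which lies in degree $0$ and has the basis
$$
\hat a=(0,a),\qquad\hat b=(b,0).
$$
This shows that $T$ is a tilting complex. We have
$$
\hat a\hat a'=a,\qquad\hat b\hat b'=b,\qquad\hat a\hat b'=\hat b\hat a'=0,
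$$
and $a,b$ is a basis of $\Hom(P_2,P_1)$. By (\ref{Eq_weight}), the weights of
$\hat a,\hat b,\hat a',\hat b'$ are $1,gh^{-1},1,h$. Hence $\End(T)\simeq B(gh^{-1},h)$.

(2) Consider the complex
$$
Y=\Big(\sh{g^{-1}}P_2\oplus P_2\xrightarrow{\ (a,\,b)\ }\sh{g^{-1}}P_1\Big)
$$
in degrees $0$ and $1$, and let $T'=P_2\oplus Y\oplus P_3$.
Again the differential has weight $1$, and $T'$ generates.
We have $\Hom^*(Y,P_3)=\Hom^*(P_2,P_3)=0$.
The map $\Hom(P_2,P_2^2)\to\Hom(P_2,P_1)$ is bijective, so $\Hom^*(P_2,Y)=0$ and
$\Hom^*(Y,Y)\simeq\Hom^*(P_1[-1],Y)=\k$.
The map $\Hom(P_3,P_2^2)\to\Hom(P_3,P_1)$ is surjective.
Therefore $\Hom^*(Y,P_2)$ and $\Hom^*(P_3,Y)$ lie in degree $0$, and they have the bases
$$
\hat a=(0,1),\quad\hat b=(1,0)\qquad\text{and}\qquad
\hat a'=\tbinom0{a'},\quad\hat b'=\tbinom{b'}0 .
$$
Now $\hat a\hat a'=a'$, $\hat b\hat b'=b'$ and $\hat a\hat b'=\hat b\hat a'=0$,
and the weights of $\hat a,\hat b,\hat a',\hat b'$ are $1,g,1,g^{-1}h$.
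So $T'$ is a graded tilting complex with $\End(T')\simeq B(g,g^{-1}h)$.
\end{proof}

\begin{corollary}\label{Cor_Nielsen}
Let $F$ and $G$ be as in Proposition \ref{Prop_smash}, and put $A(g,h)=F\#B(g,h)$.
Then for all $g,h,s\in G$,
$$
A(g,h)\ \sim_R\ A(gh,h)\ \sim_R\ A(g,gh)\ \sim_R\ A(sgs^{-1},shs^{-1}).
$$
\end{corollary}

\begin{proof}
Propositions \ref{Prop_smash} and \ref{Prop_mutation}, applied to the pairs $(gh,h)$ and $(g,gh)$,
show that the second and the third algebra are equivalent to the first.
The map $x\ot\beta\mapsto s(x)\ot\beta$ is an isomorphism of $R$-algebras
from the first algebra to the last.
\end{proof}

\section{A family of derived equivalent algebras}\label{Sect_Family}

\subsection{The algebra $F$}

We fix an integer $m$ and a scalar $t$ as follows:
\begin{enumerate}
\item[$-$] if $\operatorname{char}\k=0$, then $m=1$ and $t=-2$;
\item[$-$] if $\operatorname{char}\k=p>0$, then $m=p$ and $t\in\k$ is transcendental over $\mathbb F_p$.
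\end{enumerate}
Put
$$
W=\k[j]/(j^m-1),\qquad\nu=1+j+\cdots+j^{m-1}\in W,\qquad V=W\oplus W.
$$
Note that $j\nu=\nu$ and $\nu^2=m\nu$.
Let $E$ be the free $R$-module $(V\oplus\k)\ot R$, and let $G=\GL_R(E)$.

To obtain finite global dimension we use the following classical result.

\begin{theorem}[Auslander \cite{Auslander}]\label{Thm_Auslander}
Let $S$ be an algebra whose radical $J$ satisfies $J^l=0$. Then the algebra
$\End_S\big(\bigoplus_{i=1}^lS/J^i\big)$ has finite global dimension.
\end{theorem}

Let $\Gamma=\End_R\big(\bigoplus_{i=1}^{n+1}R/\m^i\big)$, and let $\varepsilon\in\Gamma$ be the
projection onto the summand $R/\m^{n+1}=R$. The algebra $\Gamma$ is basic with $n+1$ simple modules,
and $\varepsilon\Gamma\varepsilon=R$. A central element of $\Gamma$ preserves every summand and commutes with
the surjections $R\to R/\m^i$, so $Z(\Gamma)=R$. Define
$$
F=\begin{pmatrix}\Gamma&\Gamma\ot_RE\\0&\Gamma\end{pmatrix}.
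$$
The group $G$ acts on $F$ by $R$-algebra automorphisms, trivially on the diagonal
and through $E$ in the corner.

\begin{lemma}\label{Lem_basic}
For all $g,h\in G$, the algebra $A(g,h)$ is basic, has finite global dimension, and has center $R$.
Every $\sigma\in\Aut(R)$ extends to an isomorphism $A(g,h)\to A(\sigma(g),\sigma(h))$,
where $\sigma$ acts on $G$ through the matrix entries.
\end{lemma}

\begin{proof}
The algebra $A(g,h)$ is a block triangular matrix algebra with six diagonal blocks,
all equal to $\Gamma$. It is therefore basic. A block triangular algebra whose diagonal blocks
have finite global dimension has finite global dimension (\cite[\S III.2]{ARS}),
so Theorem \ref{Thm_Auslander} gives the second assertion.

A central element of $F$ is diagonal with entries in $Z(\Gamma)=R$, and the two entries agree
because $\Gamma\ot_RE$ is a faithful $R$-module. Thus $Z(F)=R$.
A central element of $A(g,h)$ has the form $\sum_iz_i\ot e_i$ with $z_i\in Z(F)$,
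and it commutes with $1\ot a$ and $1\ot a'$ only if $z_1=z_2=z_3$.
Conversely, $R$ is central because $G$ fixes it.

Finally, $\sigma$ preserves each ideal $\m^i$. It therefore acts semilinearly on
$\bigoplus R/\m^i$, and hence on $\Gamma$. It also acts semilinearly on $E$.
The resulting automorphism $\tilde\sigma$ of $F$ extends $\sigma$ and satisfies
$\tilde\sigma s\tilde\sigma^{-1}=\sigma(s)$ for $s\in G$.
The required isomorphism is $\tilde\sigma\ot\mathrm{id}_B$.
\end{proof}

\subsection{The action on the parameters}

For $L\in\GL(V)$ and $y\in V\ot R$, let $[L,y]\in G$ be the block matrix
$\left(\begin{smallmatrix}L&y\\0&1\end{smallmatrix}\right)$.
Thus $[L,y][L',y']=[LL',y+Ly']$. Define $\bar g,\bar h\in\GL(V)$ by
$$
\bar g(y_1,y_2)=(ty_1,t^{-1}y_2),\qquad\bar h(y_1,y_2)=(jy_2,y_1).
$$
From now on we put
\begin{equation}\label{Def_Ay}
g=[\bar g,0],\qquad h_y=[\bar h,y],\qquad A_y=A(g,h_y)\qquad\text{for }y\in V\ot R.
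\end{equation}
Let $\kappa=(t+1)/(t-1)$, which is nonzero, and define $D,U\in\GL(V)$ by
$$
D(y_1,y_2)=(y_1,t^{-1}y_2),\qquad U(y_1,y_2)=(y_1,y_2)+\kappa\,\nu(y_1+y_2)\cdot(1,-1).
$$
The map $U$ is invertible since $(U-1)^2=0$.
Let $\Delta\subseteq\GL(V)$ be the group generated by $D$, $U$ and the scalars $\k^\times$.

\begin{lemma}\label{Lem_moves}
For all $y\in V\ot R$ and $L\in\Delta$, we have $A_y\sim_RA_{Ly}$.
\end{lemma}

\begin{proof}
It suffices to treat the generators, and we use Corollary \ref{Cor_Nielsen} throughout.
For $\lambda\in\k^\times$, conjugation by $[\lambda,0]$ fixes $g$ and sends $h_y$ to $h_{\lambda y}$.

Next, replace $(g,h_y)$ by $(g,gh_y)$. We have $gh_y=[\bar g\bar h,\bar gy]$, and
$\bar g\bar h=K\bar hK^{-1}$ for $K=\diag(t,1)$. Conjugation by $[K^{-1},0]$ fixes $g$ and
sends $gh_y$ to $[\bar h,K^{-1}\bar gy]=h_{Dy}$.

Finally, replace $(g,h_y)$ by $(gh_y^{2m},h_y)$. Since $\bar h^2$ is multiplication by $j$,
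$$
h_y^{2m}=[1,x],\qquad\text{where}\quad x=\nu(1+\bar h)y=(s,s),\quad s=\nu(y_1+y_2).
$$
So $gh_y^{2m}=[\bar g,\bar gx]$. Put
$$
z=(1-\bar g)^{-1}\bar gx=\Big(\frac{ts}{1-t},\ \frac{s}{t-1}\Big).
$$
In general $[1,-z][L,y'][1,z]=[L,y'+(L-1)z]$. This conjugation therefore sends $gh_y^{2m}$ to $g$.
As $js=s$, we have $(\bar h-1)z=\kappa s\cdot(1,-1)$, so it sends $h_y$ to $h_{Uy}$.
\end{proof}

Define a linear map $\iota:\k^2\to V$ by
\begin{equation}\label{Def_iota}
\iota(x_1,x_2)=
\begin{cases}
(x_1+x_2,\ 2x_1-x_2)&\text{if }\operatorname{char}\k=0,\\
(x_1,\ x_2\nu)&\text{if }\operatorname{char}\k=p.
\end{cases}
\end{equation}
Let $C$ be the set of all $c\in\k$ for which there is an $L\in\Delta$ with
$$
L\,\iota(x_1,x_2)=\iota(x_1,x_2+cx_1)\qquad\text{for all }x_1,x_2\in\k.
$$
It is a subgroup of $(\k,+)$.

\begin{lemma}\label{Lem_C}
The group $C$ is not finitely generated. If $\operatorname{char}\k=0$, it contains $\mathbb Z[1/2]$.
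\end{lemma}

\begin{proof}
Since $C$ is abelian, it is enough to find a subgroup which is not finitely generated.

(1) Suppose that $\operatorname{char}\k=0$. Then $\kappa=1/3$ and $\iota$ is an isomorphism.
In the coordinates $(x_1,x_2)$, written as a column,
$$
U=\begin{pmatrix}1&0\\1&1\end{pmatrix},\qquad
D=\begin{pmatrix}0&1/2\\1&1/2\end{pmatrix},\qquad
I:=2U^{-1}D=\begin{pmatrix}0&1\\2&0\end{pmatrix}.
$$
Multiplying out, we find that $\Delta$ contains
$$
N:=IU^{-2}IUI=\begin{pmatrix}-4&0\\4&2\end{pmatrix}
\qquad\text{and}\qquad
N^iUN^{-i}=\begin{pmatrix}1&0\\(-1/2)^i&1\end{pmatrix}
$$
for all $i\in\mathbb Z$. Hence $\mathbb Z[1/2]\subseteq C$.

(2) Suppose that $\operatorname{char}\k=p$, so that $\nu^2=0$. The element $U_i=D^{-i}UD^i$ is given by
$$
U_i(y_1,y_2)=(y_1,y_2)+\kappa\,\nu(y_1+t^{-i}y_2)\cdot(1,-t^i).
$$
Let $y=\iota(x_1,x_2)$. Then $\nu y_1=x_1\nu$ and $\nu y_2=0$. The same two equations hold for
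the components of $U^{-1}y=y-\kappa x_1\nu\cdot(1,-1)$. Therefore
$$
U_iU^{-1}y=y+\kappa x_1\nu\cdot(0,1-t^i)=\iota\big(x_1,\ x_2+\kappa(1-t^i)x_1\big).
$$
So $C$ contains the elements $\kappa(1-t^i)$ for $i\geq1$, and these are linearly independent over $\mathbb F_p$.
\end{proof}

\section{Proof of the main theorem}\label{Sect_Proof}

We extend $\iota$ to an $R$-linear map $R^2\to V\ot R$ and evaluate it on the generators $u,v$ of $R$. Put
\begin{equation}\label{Def_A}
y=\iota(u,v),\qquad A=A_y .
\end{equation}

\subsection{Automorphisms of $A$}

Let $\varepsilon_0,\varepsilon_1\in F$ be the copies of $\varepsilon$ in the upper and the lower diagonal
block. Consider the six idempotents $f_{s,i}=\varepsilon_s\ot e_i$ of $A$, where $s\in\{0,1\}$ and $i\in\{1,2,3\}$,
and let $f$ be their sum. Then
$$
A^\circ:=fAf=\begin{pmatrix}R&E\\0&R\end{pmatrix}\#\,B(g,h_y).
$$
As in Lemma \ref{Lem_basic}, the center of $A^\circ$ is $R$.

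\begin{lemma}\label{Lem_corner}
Let $H$ be the group of automorphisms of $A^\circ$ which fix every $f_{s,i}$.
Then $\theta(\varphi|_R)$ takes only finitely many values for $\varphi\in H$.
\end{lemma}

\begin{proof}
Let $\varphi\in H$ and $\sigma=\varphi|_R$, so that $\varphi$ is $\sigma$-semilinear.

(1) Write $a_s=\varepsilon_s\ot a$, and similarly for $b,a',b'$.
The $R$-modules $f_{s,1}A^\circ f_{s,2}$, $f_{s,2}A^\circ f_{s,3}$ and $f_{s,1}A^\circ f_{s,3}$ are free with
bases $\{a_s,b_s\}$, $\{a_s',b_s'\}$ and $\{a_sa_s',b_sb_s'\}$, and
$$
(r_1a_s+r_2b_s)(r_1'a_s'+r_2'b_s')=r_1r_1'\,a_sa_s'+r_2r_2'\,b_sb_s' .
$$
Suppose that this product is zero and that each factor has a coefficient which is a unit.
If $r_1$ is a unit, then $r_1'=0$, so $r_2'$ is a unit and $r_2=0$.
Likewise, if $r_2$ is a unit, then $r_2'=r_1=0$.
Since $R$ is local and $\varphi$ takes bases to bases, this applies to the products
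$\varphi(a_s)\varphi(b_s')$ and $\varphi(b_s)\varphi(a_s')$.
Hence $\varphi$ permutes the eight submodules $Ra_s$, $Rb_s$, $Ra_s'$, $Rb_s'$.
The elements of $H$ which preserve each of them form a subgroup of finite index.
We assume that $\varphi$ lies in this subgroup, and show that $\theta(\sigma)=0$.

(2) We have $f_{0,i}A^\circ f_{1,i}=E\ot e_i$. So there are $\sigma$-semilinear bijections
$\varphi_i$ of $E$ with $\varphi(x\ot e_i)=\varphi_i(x)\ot e_i$. For $x\in E$ we have
\begin{align*}
a_0\,(x\ot e_2)&=(x\ot e_1)\,a_1,&b_0\,(x\ot e_2)&=(gx\ot e_1)\,b_1,\\
a_0'\,(x\ot e_3)&=(x\ot e_2)\,a_1',&b_0'\,(x\ot e_3)&=(h_yx\ot e_2)\,b_1'.
\end{align*}
Apply $\varphi$ to these identities. Those on the left show that $\varphi_1,\varphi_2,\varphi_3$ agree up to
units of $R$. Those on the right then show that $\varphi_1g=\lambda g\varphi_1$ and
$\varphi_1h_y=\mu h_y\varphi_1$ for some $\lambda,\mu\in R^\times$.
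Writing $\varphi_1=Q\circ(\mathrm{id}\ot\sigma)$ with $Q\in G$, we get
$$
QgQ^{-1}=\lambda g,\qquad Qh_{\sigma(y)}Q^{-1}=\mu h_y .
$$
The trace of $g$ is $m(t+t^{-1})+1$, which equals $-3/2$ in characteristic zero and $1$ in characteristic $p$.
Both $h_y$ and $h_{\sigma(y)}$ have trace $1$. Therefore $\lambda=\mu=1$.

(3) The element $g$ acts on the summands of $E=(W\ot R)\oplus(W\ot R)\oplus R$ by the distinct
scalars $t,t^{-1},1$ of $\k$. Thus $Q=\diag(Q_1,Q_2,q)$, and the equation $Qh_{\sigma(y)}=h_yQ$ becomes
$$
Q_1=Q_2,\qquad Q_1j=jQ_1,\qquad\diag(Q_1,Q_1)\,\sigma(y)=qy .
$$
An $R$-linear endomorphism of $W\ot R$ which commutes with $j$ is multiplication by an element of $W\ot R$.
Hence $\sigma(y)=\xi y$ for some unit $\xi$ of $W\ot R$.

Let $\xi_0\in R$ be the value of $\xi$ at $j=1$. We claim that
$$
\sigma(u)=\xi_0u,\qquad\sigma(v)=\xi_0v .
$$
In characteristic zero this is clear, since $W=\k$ and $\iota$ is injective.
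In characteristic $p$, formula (\ref{Def_iota}) gives $\sigma(u)=\xi u$ and
$\sigma(v)\nu=\xi v\nu=\xi_0v\nu$, and it remains to set $j=1$ in the first equation.
By the claim, $\sigma$ multiplies the classes of $u$ and $v$ in $\m/\m^2$ by a scalar. Thus $\theta(\sigma)=0$.
\end{proof}

\begin{lemma}\label{Lem_Aut}
The homomorphism $\Aut(A)\to\k$, $\varphi\mapsto\theta(\varphi|_R)$, has finite image.
\end{lemma}

\begin{proof}
The automorphisms which fix the isomorphism class of every indecomposable projective module
form a subgroup of finite index. Each of them becomes, after composition with an inner automorphism,
an automorphism which fixes every member of a given complete set of primitive orthogonal idempotents.
We choose this set so that it contains the $f_{s,i}$.
Inner automorphisms act trivially on $R$. The assertion now follows by restricting to $A^\circ$ and applying Lemma \ref{Lem_corner}.
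\end{proof}

\subsection{The main theorem}

We can now prove the result announced in the introduction.

\begin{theorem}[Theorem \ref{MainThm}]\label{Thm_main}
The algebra $A$ of {\rm(\ref{Def_A})} has finite global dimension. The homomorphism
$$
\Theta=\theta\circ\zeta:\DPic(A)\longrightarrow\Aut(R)\longrightarrow(\k,+)
$$
has finite image on $\Pic(A)$, and its image contains $C$.
Consequently, $\DPic(A)$ is not generated by $\Pic(A)$ and finitely many conjugacy classes.
\end{theorem}

\begin{proof}
By Lemma \ref{Lem_basic}, the algebra $A$ is basic, has finite global dimension, and has center $R$.
So $\Theta$ is defined, and $\Theta(\Pic(A))$ is finite by Lemma \ref{Lem_Aut}.

Let $c\in C$. By the definition of $C$, there is an $L\in\Delta$ with
$$
\sigma_c(y)=\iota(u,v+cu)=Ly .
$$
Lemma \ref{Lem_basic} gives an isomorphism $A_y\to A_{Ly}$ which induces $\sigma_c$ on $R$.
Lemma \ref{Lem_moves} gives a two-sided tilting complex of $A_y$-$A_{Ly}$-bimodules which induces the identity on $R$.
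Their composite is an element $X_c\in\DPic(A)$ with $\zeta_{X_c}=\sigma_c$.
Hence $\Theta(X_c)=c$ by Lemma \ref{Lem_theta}.

The image of $\Theta$ is thus an abelian group containing $C$, and by Lemma \ref{Lem_C} it is not finitely generated.
On the other hand, $\Theta$ is constant on conjugacy classes. So any subgroup generated by $\Pic(A)$ and finitely
many conjugacy classes has finitely generated image, and is therefore proper.
\end{proof}

\subsection{Remark}

The hypothesis on $\k$ is the same as in Lesieutre's theorem \cite{Lesieutre}.
Over a finite field the group $\Aut(Z(A))$ is finite, so the method gives no information.
We do not know the answer to (\ref{Question}) over $\overline{\mathbb F}_p$.

\section{An application to symmetric algebras}\label{Sect_App}

For a symmetric algebra $\Lambda$, let $\StPic(\Lambda)$ be the \emph{stable Picard group},
that is, the group of stable self-equivalences of Morita type.
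For the group algebra of a $p$-group it contains the group of endotrivial modules,
which is finitely generated by a theorem of Puig \cite{Puig}.
We show that stable Picard groups in general have no such finiteness property.

Let $A$ be as in (\ref{Def_A}), let $A^*=\Hom_\k(A,\k)$, and let $\Lambda=A\ltimes A^*$ be the trivial extension of $A$.
It is a basic symmetric algebra.

\begin{theorem}\label{Thm_sym}
Neither $\DPic(\Lambda)$ nor $\StPic(\Lambda)$ is generated by the image of $\Pic(\Lambda)$
and finitely many conjugacy classes.
\end{theorem}

We first extend the character $\theta$. Let $N$ be a finite dimensional $R$-module with $\m N=0$.
The local algebra $R\ltimes N$ is its own associated graded algebra, with $N$ in degree one.
Since $R$ has no quadratic relations, $N$ is exactly the set of elements of degree one which annihilate all elements of degree one.
So every automorphism of $R\ltimes N$ induces a graded automorphism of $R$, and we obtain a homomorphism
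\begin{equation}\label{Eq_theta2}
\theta:\Aut(R\ltimes N)\longrightarrow(\k,+).
\end{equation}
If an automorphism induces $\sigma$ on $R$, viewed either as a subalgebra or as a quotient, then its
image under (\ref{Eq_theta2}) is $\theta(\sigma)$.

\begin{lemma}\label{Lem_sym}
We have $Z(\Lambda)=R\ltimes N$, where $N=(A/\operatorname{rad}A)^*$ is the socle of $\Lambda$.
The homomorphism $\Aut(\Lambda)\to\k$, $\varphi\mapsto\theta(\varphi|_{Z(\Lambda)})$, has finite image.
\end{lemma}

\begin{proof}
The center of a trivial extension is $Z(A)\ltimes(A/[A,A])^*$.
By a theorem of Lenzing \cite{Lenzing}, every nilpotent element of an algebra of finite global dimension
is a sum of commutators. As $A/\operatorname{rad}A$ is commutative, we get $[A,A]=\operatorname{rad}A$.
This proves the first assertion, and clearly $\m N=0$.

For the second assertion we may assume, as in the proof of Lemma \ref{Lem_Aut}, that $\varphi$ fixes every $f_{s,i}$.
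Then $\varphi$ acts on $f\Lambda f=A^\circ\ltimes(A^\circ)^*$, and we claim that it preserves the ideal $(A^\circ)^*$.

Order the six indices $x=(s,i)$ componentwise. The $R$-module $f_xA^\circ f_{x'}$ is free, and it is nonzero
exactly when $x\leq x'$. Moreover $f_x(A^\circ)^*f_{x'}=(f_{x'}A^\circ f_x)^*$.
Thus $f_x\Lambda f_{x'}$ equals $f_xA^\circ f_{x'}$ if $x<x'$, and lies in $(A^\circ)^*$ if $x\not\leq x'$.
It remains to consider $f_x\Lambda f_x=R\ltimes R^*$. Every index is comparable with some other index.
Hence $R^*$ is the set of elements of $f_x\Lambda f_x$ which annihilate $f_x\Lambda f_{x'}$ for all $x'>x$
and $f_{x'}\Lambda f_x$ for all $x'<x$. This description is invariant under $\varphi$, which proves the claim.

So $\varphi$ induces an automorphism $\bar\varphi\in H$ of $A^\circ$.
The composite $Z(\Lambda)\to f\Lambda f\to A^\circ$ is the projection $R\ltimes N\to R$, and it intertwines
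$\varphi$ with $\bar\varphi$. Therefore $\theta(\varphi|_{Z(\Lambda)})=\theta(\bar\varphi|_R)$, and Lemma \ref{Lem_corner} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm_sym}]
By Lemma \ref{Lem_sym}, the homomorphism $\Theta=\theta\circ\zeta:\DPic(\Lambda)\to\k$ has finite image on $\Pic(\Lambda)$.

Let $T$ be a tilting complex over $A$ with endomorphism algebra $A'$.
By Rickard \cite[Theorem 3.1]{Rickard2}, the complex $T\ot_A\Lambda$ is a tilting complex over $\Lambda$ with endomorphism
algebra $A'\ltimes A'^*$, where the subalgebra $A'$ acts through $T$.
Hence $A\sim_RA'$ implies $\Lambda\sim_RA'\ltimes A'^*$.
Isomorphisms of algebras also extend to their trivial extensions.
The proof of Theorem \ref{Thm_main} now yields, for each $c\in C$, an element of $\DPic(\Lambda)$ which acts on
$R\subseteq Z(\Lambda)$ by $\sigma_c$. So the image of $\Theta$ contains $C$, and the assertion for $\DPic(\Lambda)$ follows as before.

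The group $\StPic(\Lambda)$ acts on the stable center $Z(\Lambda)/Z^{\mathrm{pr}}(\Lambda)$, again by comparing left and right
multiplication (\cite{Broue}). Here $Z^{\mathrm{pr}}(\Lambda)$ consists of the bimodule endomorphisms of $\Lambda$
which factor through a projective bimodule. It is the Higman ideal, and it is contained in the socle $N$ (see \cite{LZZ}).
The stable center is therefore $R\ltimes(N/Z^{\mathrm{pr}}(\Lambda))$, and (\ref{Eq_theta2}) gives a homomorphism
$\StPic(\Lambda)\to\k$.

The quotient functor from the bounded derived category of $\Lambda$-bimodules to their stable category induces a homomorphism
$\DPic(\Lambda)\to\StPic(\Lambda)$ (\cite{Rickard3,RZ}). This functor respects left and right multiplication by central elements,
so the composite $\DPic(\Lambda)\to\StPic(\Lambda)\to\k$ is $\Theta$.
Thus the image of $\StPic(\Lambda)$ in $\k$ contains $C$, while that of $\Pic(\Lambda)$ is finite.
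The assertion for $\StPic(\Lambda)$ follows from Lemma \ref{Lem_C}.
\end{proof}

\end{document}
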